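# The Optimal Dielectric Loading of Low Frequency Axion Cavity Haloscopes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast a cavity haloscope can search below the resonant frequency $f_0$ of the empty cylinder that fills its magnet. For the lowest TM mode of any cavity of constant cross-section, with arbitrary outline, metal rods and dielectric filling, we derive a sharp upper limit on the form factor at given quality factor. The limit is reached at low frequency by a circular cavity with a central dielectric core. A second limit shows that no axially symmetric metal reentrant cavity can match this design at low frequency. A tunable core of high permittivity rods has a calculated 100–500 MHz scan time about four times shorter than that of the best published reentrant cavity, and within 13% of the limit for its class. All results are analytic.

## I. Introduction

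The axion explains why the strong interactions conserve CP and is a candidate for the dark matter [1]. A cavity haloscope [2] converts halo axions to photons in a static magnetic field. The radius of the magnet sets the frequency $f_0$ of the empty cavity, so lighter axions require a cavity that resonates below $f_0$. The signal is then suppressed by a factor of order $(f/f_0)^2$, for general reasons explained by Lasenby [3]. The designer controls the coefficient of this factor and the quality factor.

Chakrabarty et al. [4] simulated two ways of lowering the frequency. One is the reentrant cavity, introduced for axion searches in Ref. [5]. The other is a cavity loaded with dielectric rods and tuned by a metal rod. Singh et al. [6] then compared further reentrant shapes. They found that two opposed posts, which they call the "double attack" design, shorten the scan by a factor of three. Both studies optimize within chosen families of shapes. They leave open which approach is better in principle and how much room for improvement remains.

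We address these questions by deriving limits that hold for all shapes in each class. The limit for dielectric loading is sharp and identifies the optimal cavity. Some ingredients of that cavity are known. Baker et al. [7] observed that moving dielectric rods away from the walls raises the quality factor. The mode of a cylinder with a central dielectric rod is treated in Ref. [8]. Bae, Youn and Jeong [9] tuned a 10 GHz haloscope by dilating a lattice of dielectric rods. To our knowledge, the two limits and the resulting optimum are new.

Section II defines the figure of merit. Sections III and IV derive the limits for reentrant and dielectric loaded cavities. Section V describes a tunable cavity close to the optimum. Section VI estimates its sensitivity, and Section VII is a summary.

## II. Cavity haloscopes

The cavity lies inside a cylinder of radius $R$ and length $L$, in a uniform magnetic field along $\hat z$. With $V=\pi R^2L$, the form factor and unloaded quality factor of a mode are

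$$
C=\frac{\left(\int E_z\,d^3x\right)^2}{V\int\epsilon E^2\,d^3x},\qquad 
Q\delta=\frac{2\int B^2\,d^3x}{\oint B^2\,dS}.\tag{2.1}
$$

The skin depth $\delta$ is the same on all walls. All materials are nonmagnetic, and dielectric losses are neglected until Section V.

When the cavity line is wider than the axion line, the search rate is proportional to $C^2Q$. Following Ref. [4], we write

$$
C=C_0\left(\frac f{f_0}\right)^2\alpha,\qquad M=\alpha^2\,\frac{Q\delta}{R}.\tag{2.2}
$$

Here $C_0=4/j^2$ and $2\pi f_0=jc/R$, with $j=2.4048$ the first zero of $J_0$. For a given magnet, frequency and wall material, the search rate is proportional to $M$. The empty cylinder has $\alpha=1$ and $M=1/(1+R/L)$.

We consider the two magnets of Ref. [4], both with $L=1$ m. The UW magnet has $R=0.2$ m and $f_0=574$ MHz. The EFR magnet has $R=0.325$ m and $f_0=353$ MHz.

In Sections III–V we set $c=R=1$. Then $\alpha=j^4C/4\omega^2$, and we define

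$$
\alpha_0=j^4/32=1.0452 .\tag{2.3}
$$

## III. Limit on reentrant cavities

Consider any axially symmetric cavity with piecewise smooth metal walls and no dielectric. This includes the simple, stepped and telescopic posts of Ref. [4] and the double attack design.

An axially symmetric TM mode has $\vec B=\hat\phi\,u(\rho,z)/\rho$, where

$$
\nabla\cdot\left(\rho^{-1}\nabla u\right)+\omega^2\rho^{-1}u=0\tag{3.1}
$$

in the $(\rho,z)$ plane. The boundary conditions are $\partial_nu=0$ on the metal and $u=O(\rho^2)$ on the axis. Define

$$
s=\frac1L\int\rho u\,d\rho\,dz,\qquad d=\frac1L\int\frac{u^2}\rho\,d\rho\,dz,\qquad w=\frac1L\oint\frac{u^2}\rho\,dl .\tag{3.2}
$$

Write $\hat z=\nabla\times(\rho\hat\phi/2)$ in Eq. (2.1), integrate by parts, and use the equality of the electric and magnetic energies. This gives $\alpha=4\alpha_0s^2/d$ and $Q\delta=2d/w$, so

$$
M=32\alpha_0^2\,\frac{s^4}{d\,w}.\tag{3.3}
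$$

We bound $w$ from below by a multiplier argument of Rellich type. Let $\beta=0.55$, and define $h(\rho)$ and $m=(h/\rho)'$ by

$$
h=-1\quad(\rho\le\beta),\qquad m=c_1\rho^{5/3}\quad(\rho>\beta),\qquad 
c_1=\frac{8(1+1/\beta)}{3(1-\beta^{8/3})}=9.430,\tag{3.4}
$$

with $h$ continuous. The value of $c_1$ makes $h(1)=1$.

On $[\beta,1]$ the function $h$ is convex, and $h'(\beta^+)>0$ because $c_1\beta^{5/3}=3.48>\beta^{-2}$. Hence $|h|\le1$ and $m\ge\beta^{-2}$ everywhere. Since $\beta>1/2$, the primitive $\Phi=\int_0^\rho h$ satisfies $-\rho\le\Phi\le0$.

Multiplying Eq. (3.1) by $\Phi u$ and integrating gives

$$
\int\frac{h\,u\,\partial_\rho u}\rho=\int\frac\Phi\rho\left(\omega^2u^2-|\nabla u|^2\right)\ge-\omega^2\int u^2 .\tag{3.5}
$$

The divergence theorem then yields

$$
Lw\ge\oint h\,n_\rho\frac{u^2}\rho=\int mu^2+2\int\frac{h\,u\,\partial_\rho u}\rho\ge(1-2\beta^2\omega^2)\int mu^2 .\tag{3.6}
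$$

Hölder's inequality gives

$$
s^4\le K^2\,\frac dL\int mu^2,\qquad K=\int_0^1\rho^{5/2}m^{-1/2}d\rho=\frac29\beta^{9/2}+\frac{3(1-\beta^{8/3})}{8\sqrt{c_1}}=0.1124 .\tag{3.7}
$$

Therefore, whenever the denominator is positive,

$$
M\le\frac{0.442}{1-0.605\,\omega^2}.\tag{3.8}
$$

At 100 MHz this means $M\le0.50$ in the UW magnet and $M\le0.62$ in the EFR magnet.

The limit is not far from attainable. A post of radius $r$ with a very narrow gap has constant $u$ outside the post, so that

$$
M=\frac{2\alpha_0^2(1-r^2)^4}{\ln(1/r)\,\left[1+1/r+(2/L)\ln(1/r)\right]}.\tag{3.9}
$$

At $r=0.44$ this equals 0.34 for $L\to\infty$ and 0.31 for $L=5$. The term $1/r$ is the dissipation on the post, and it is the largest loss. A dielectric can carry the same current without that loss.

## IV. Limit on dielectric loaded cavities

### A. The optimal cavity

Let the cavity have constant cross-section $\Omega$, a smooth planar domain of area at most $\pi$. Holes in $\Omega$ represent metal rods. The permittivity $\epsilon(x,y)\ge1$ is any bounded function.

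The lowest TM mode has $E_z=\psi(x,y)>0$, with

$$
-\Delta\psi=\omega^2\epsilon\psi\equiv J\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\partial\Omega .\tag{4.1}
$$

In terms of

$$
S=\int_\Omega\psi,\qquad D=\int_\Omega|\nabla\psi|^2,\qquad W=\oint_{\partial\Omega}(\partial_n\psi)^2,\tag{4.2}
$$

Eq. (2.1) becomes

$$
\alpha=\alpha_0\frac{8S^2}{\pi D},\qquad\frac1{Q\delta}=\frac W{2D}+\frac1L .\tag{4.3}
$$

For $0<b\le1$, let $\psi_b$ be the solution in the unit disk with $J=1$ for $\rho<b$ and $J=0$ outside. It has

$$
S_b=\frac{\pi b^2}4\left(1-\frac{b^2}2\right),\qquad D_b=\frac{\pi b^4}2\left(\frac14+\ln\frac1b\right),\qquad W_b=\frac{\pi b^4}2 ,\tag{4.4}
$$

and therefore

$$
\alpha_b=\alpha_0\frac{(1-b^2/2)^2}{\frac14+\ln\frac1b},\qquad\frac1{Q_b\delta}=\frac1{\frac12+2\ln\frac1b}+\frac1L .\tag{4.5}
$$

Our main result is that these values cannot be exceeded.

*For every $\Omega$, every $\epsilon$ and every frequency, a mode with $Q=Q_b$ has $\alpha\le\alpha_b$, and a mode with $Q<Q_1$ has $\alpha\le\alpha_0$. Consequently*

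$$
M\le M_*(L)\equiv\max_{0<b\le1}\alpha_b^2\,Q_b\delta .\tag{4.6}
$$

The maxima of the elementary function in Eq. (4.6) are as follows.

| Cavity | $R/L$ | optimal $b$ | $M_*$ |
|---|---|---|---|
| very long | 0 | 0.47 | 1.361 |
| UW | 0.2 | 0.57 | 0.999 |
| EFR | 0.325 | 0.60 | 0.869 |

The limit is sharp. In the unit disk, solve $-\Delta\psi=1$ for $\rho<b$ and $-\Delta\psi=\omega^2\psi$ for $\rho>b$. For small $\omega$ the solution is positive and tends to $\psi_b$. It is the lowest mode of the cavity with $\epsilon=1/(\omega^2\psi)\ge1$ in the core and vacuum outside. The optimum is thus a dielectric core carrying a uniform displacement current.

The result follows from one inequality. Define

$$
F(A,I)=\frac1{4\pi}\int_0^A\left(2\mu-\frac{\mu^2}a\right)da,\qquad\mu=\min(a,I).\tag{4.7}
$$

This function is nonnegative, continuously differentiable for positive arguments, and nondecreasing in both. In the next subsection we show that for every $J\ge0$

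$$
2S-D\le F\!\left(\pi,\sqrt{2\pi W}\right).\tag{4.8}
$$

Direct integration gives $F(\pi,\pi b^2)=2S_b-D_b$, so $\psi_b$ gives equality.

To deduce the main result, suppose first that $Q=Q_b$, which means $D/W=D_b/W_b$. Normalize $\psi$ so that $W=W_b$. Then $D=D_b$, and Eq. (4.8) gives $S\le S_b$, hence $\alpha\le\alpha_b$.

The only other case is $Q<Q_1$. Normalize so that $D=\pi/8$. Since $F(\pi,I)\le\pi/8$, we get $S\le\pi/8$, hence $\alpha\le\alpha_0$.

### B. Derivation of the inequality

Without the dependence on $W$, Eq. (4.8) is the Saint-Venant inequality for torsional rigidity, which is proved by symmetrization [10]. The difficulty here is the wall loss, because a corrugated wall or added rods can spread the current over a larger perimeter. We control it by following a weighted wall current along the level curves of the torsion function.

We may take $J$ smooth and positive, since $S$, $D$ and $W$ depend continuously on $J\in L^2$.

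**Level curves.** Let $-\Delta\tau=1$ in $\Omega$ with $\tau=0$ on $\partial\Omega$, and put $p=|\nabla\tau|$. The function $\tau$ is real analytic and $p>0$ on $\partial\Omega$, so $\tau$ has finitely many critical values [11]. For any other $t\ge0$ below the maximum of $\tau$, let $\Omega_t=\{\tau>t\}$ have boundary $\Gamma_t$ and area $A(t)$. Then

$$
A=\oint_{\Gamma_t}p,\qquad-A'=\oint_{\Gamma_t}\frac1p .\tag{4.9}
$$

Let $-\Delta\psi^t=J$ in $\Omega_t$ with $\psi^t=0$ on $\Gamma_t$, and put $\sigma=-\partial_n\psi^t>0$. Green's theorem gives

$$
S=\int_\Omega J\tau=\int dt\int_{\Omega_t}J=\int dt\oint_{\Gamma_t}\sigma .
$$

The energy $D(t)=\int_{\Omega_t}|\nabla\psi^t|^2$ is nonincreasing in $t$ by Dirichlet's principle. The curve $\Gamma_t$ moves inward with speed $1/p$, so Hadamard's variation formula [12] gives $-D'(t)=\oint\sigma^2/p$. Hence

$$
2S-D\le\int dt\oint_{\Gamma_t}\left(2\sigma-\frac{\sigma^2}p\right).\tag{4.10}
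$$

**A monotonic wall current.** Define

$$
N(t)=\oint_{\Gamma_t}\sigma\,p^{1/2}.\tag{4.11}
$$

For noncritical $t'<t$, consider $\Pi=p^2+\tau-t'$ on $\Omega_{t'}$. This is the classical P-function of the torsion problem [13]. In two dimensions its logarithm is subharmonic, as noted in Ref. [14]. The verification is short.

The matrix $H=\nabla^2\tau+\frac12\mathbb 1$ is symmetric and traceless, so $H^2=\frac12|H|^2\mathbb 1$. One finds $\nabla\Pi=2H\nabla\tau$ and $\Delta\Pi=2|H|^2$. Therefore

$$
\Pi\Delta\Pi-|\nabla\Pi|^2=2|H|^2(\tau-t')\ge0 .\tag{4.12}
$$

It follows that $\Pi^{1/4}$ is subharmonic. It lies below the harmonic function $v$ on $\Omega_{t'}$ that has the same boundary values, namely $p^{1/2}$. Using Green's theorem twice,

$$
N(t')=\int_{\Omega_{t'}}Jv\ \ge\int_{\Omega_t}Jv=\oint_{\Gamma_t}\sigma v\ \ge\oint_{\Gamma_t}\sigma\,(p^2+t-t')^{1/4}.\tag{4.13}
$$

Thus $N$ is nonincreasing, and

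$$
-N'\ge\frac14\oint_{\Gamma_t}\sigma\,p^{-3/2}.\tag{4.14}
$$

**Rescaled variables.** On $\Gamma_t$ define the average $\langle g\rangle=A^{-1}\oint p\,g$, and set

$$
p_0=\sqrt{\frac A{4\pi}},\qquad y=\frac{p_0}p,\qquad\theta=\frac\sigma p,\qquad I=\frac N{\sqrt{p_0}},\qquad\eta=\frac IA=\langle\theta y^{-1/2}\rangle .\tag{4.15}
$$

The isoperimetric inequality $|\Gamma_t|^2\ge4\pi A$, Eq. (4.9) and Eq. (4.14) become, respectively,

$$
\langle y\rangle\ge1,\qquad-A'=4\pi\langle y^2\rangle,\qquad-I'\ge\pi\langle\theta y^{3/2}\rangle-\pi\eta\langle y^2\rangle .\tag{4.16}
$$

The integrand of Eq. (4.10) is $A\langle2\theta-\theta^2\rangle$. We now show that

$$
-\frac d{dt}F(A,I)\ge A\langle2\theta-\theta^2\rangle .\tag{4.17}
$$

If $\eta\ge1$, then $\partial_AF=A/4\pi$ and $\partial_IF=0$. The left side equals $A\langle y^2\rangle\ge A$, and Eq. (4.17) follows from $2\theta-\theta^2\le1$.

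If $\eta<1$, then

$$
\partial_AF=\frac{A(2\eta-\eta^2)}{4\pi},\qquad\partial_IF=\frac{Ak}\pi,\qquad k=\frac{1-\eta+\eta\ln\eta}2\in\left[0,\frac{1-\eta}2\right].\tag{4.18}
$$

Put $\lambda=2-2\eta-k\ge0$ and $\gamma=\eta^2+\lambda\eta$, and note that $\gamma\ge\eta$. Equation (4.16) gives

$$
-\frac1A\frac{dF}{dt}\ge\gamma\langle y^2\rangle+k\langle\theta y^{3/2}\rangle .\tag{4.19}
$$

The function $\Theta(y)=1-\frac k2y^{3/2}-\frac\lambda2y^{-1/2}$ is concave. It has $\Theta(1)=\eta$ and $\Theta'(1)=\kappa\equiv\frac12\eta\ln(1/\eta)$, so $\Theta\le\eta+\kappa(y-1)$. Because $\theta\ge0$,

$$
2\theta\Theta-\theta^2\le[\eta+\kappa(y-1)]^2 .
$$

Also $0\le\kappa\le1$ and $\kappa^2\le\eta$, so neither $\eta\kappa$ nor $\kappa^2$ exceeds $\gamma$. Using $\langle y-1\rangle\ge0$, we obtain

$$
\begin{aligned}
\langle2\theta-\theta^2\rangle-k\langle\theta y^{3/2}\rangle&=\langle2\theta\Theta-\theta^2\rangle+\lambda\eta\\
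&\le\gamma+2\eta\kappa\langle y-1\rangle+\kappa^2\langle(y-1)^2\rangle\\
&\le\gamma\left[1+2\langle y-1\rangle+\langle(y-1)^2\rangle\right]=\gamma\langle y^2\rangle .
\end{aligned}\tag{4.20}
$$

Equations (4.19) and (4.20) prove Eq. (4.17).

**Integration.** At a critical value of $\tau$, the area $A$ is continuous and $N$ can only jump downward. Hence $F$ can only jump downward. Integrating Eq. (4.17) and using Eq. (4.10) gives

$$
2S-D\le F(A(0),I(0)).
$$

Finally, the Cauchy–Schwarz inequality gives $N(0)^2\le WA(0)$. Therefore $I(0)^2\le W\sqrt{4\pi A(0)}\le2\pi W$. Since $A(0)\le\pi$, this proves Eq. (4.8).

### C. The cost of a metal tuning rod

If the cross-section has area $a\pi$, rescaling Eq. (4.6) gives

$$
M\le a^{9/2}M_*(L/\sqrt a).\tag{4.21}
$$

The two lower frequency dielectric configurations of Ref. [4] use a metal rod of radius 65 mm in the EFR cavity, so $a=0.96$. They therefore have $M\le0.73$, wherever the rod is and however the dielectric is arranged.

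The penalty is larger when the rod is on the axis. Since $S=\int\nabla\tau\cdot\nabla\psi$, we have $S^2\le D\int\tau$. For an annulus of inner radius $r=0.2$ this gives

$$
\alpha\le\alpha_0\left[1-r^4-\frac{(1-r^2)^2}{\ln(1/r)}\right]=0.445 .\tag{4.22}
$$

It is better to tune by moving the dielectric itself.

## V. Tunable dielectric core

A graded core is unnecessary, because a uniform one performs almost as well. Let $\epsilon=\epsilon_c$ for $\rho<b$ and $\epsilon=1$ outside. With the normalization $\psi'(1)=-1$, the outer field is

$$
\psi=\frac\pi2\left[Y_0(\omega)J_0(\omega\rho)-J_0(\omega)Y_0(\omega\rho)\right].\tag{5.1}
$$

Put $P=\psi(b)$, $U=-b\psi'(b)$, $\chi=(\epsilon_c-1)b^2$ and $x^2=\omega^2(b^2+\chi)$. The inner field is $PJ_0(x\rho/b)/J_0(x)$, and matching derivatives requires

$$
\frac{xJ_1(x)}{J_0(x)}=\frac UP,\qquad0<x<j .\tag{5.2}
$$

In each region $(\rho\psi')'=-\omega^2\epsilon\rho\psi$ and $[\rho^2(\psi'^2+\omega^2\epsilon\psi^2)]'=2\omega^2\epsilon\rho\psi^2$. Integrating these relations gives

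$$
S=2\pi\left[\frac{b^2U}{x^2}+\frac{1-U}{\omega^2}\right],\qquad D=\pi\left(1+\omega^2\chi P^2\right),\qquad W=2\pi .\tag{5.3}
$$

Since $D>\pi$, the quality factor always exceeds that of an empty cylinder with the same skin depth.

**Table I.** Values from Eqs. (4.3) and (5.1)–(5.3). The rows with $f/f_0=0$ are limits.

| $b$ | $f/f_0$ | $U$ | $P$ | $x$ | $\chi$ | $\alpha$ | $M$ (UW) | $M$ (EFR) |
|---|---|---|---|---|---|---|---|---|
| 0.4 | 0 | 1 | 0.916 | 1.299 | ∞ | 0.74 | 0.898 | 0.746 |
| 0.4 | 0.3 | 0.930 | 0.888 | 1.279 | 2.98 | 0.77 | 0.905 | 0.759 |
| 0.4 | 0.6 | 0.732 | 0.805 | 1.210 | 0.543 | 0.84 | 0.913 | 0.787 |
| 0.4 | 0.9 | 0.439 | 0.677 | 1.053 | 0.077 | 0.96 | 0.874 | 0.782 |
| 0.6 | 0 | 1 | 0.511 | 1.589 | ∞ | 0.89 | 0.997 | 0.862 |
| 0.6 | 0.3 | 0.965 | 0.504 | 1.578 | 4.43 | 0.90 | 0.985 | 0.856 |
| 0.6 | 0.6 | 0.862 | 0.483 | 1.544 | 0.785 | 0.94 | 0.946 | 0.833 |
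| 0.6 | 0.9 | 0.700 | 0.449 | 1.476 | 0.105 | 0.98 | 0.870 | 0.782 |
| 0.8 | 0 | 1 | 0.223 | 1.951 | ∞ | 0.98 | 0.924 | 0.825 |
| 0.8 | 0.3 | 0.990 | 0.222 | 1.949 | 6.66 | 0.98 | 0.916 | 0.819 |
| 0.8 | 0.6 | 0.962 | 0.220 | 1.942 | 1.17 | 0.99 | 0.891 | 0.800 |
| 0.8 | 0.9 | 0.914 | 0.216 | 1.929 | 0.155 | 1.00 | 0.851 | 0.768 |

With $b=0.6$, the core is within 2% of $M_*$ at $0.3f_0$ and within 6% at $0.6f_0$. Every EFR entry exceeds the ceiling of 0.73 on the rod-tuned cavities discussed in Section IV C.

At 344 MHz in the UW magnet, the core has $\alpha=0.84$–$0.99$. The optimized fixed and movable posts of Ref. [4] have $\alpha=0.264$ there, so $\alpha^2$ improves by a factor of at least ten.

**Tuning.** Build the core from many thin parallel rods of permittivity $\epsilon_r$, whose total area is a fraction $\varphi$ of the cavity cross-section. Then $\chi=(\epsilon_r-1)\varphi$, whatever their spacing.

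Equation (5.3) is the limit of a fine lattice of such rods. In that limit $\epsilon$ is bounded and converges weakly to its local average. The normalized solutions of Eq. (4.1) are then bounded in $H^2$, so $\omega$, $S$, $D$ and $W$ converge to the values for the uniform core.

Dilating the lattice, for example by the mechanism of Ref. [9], changes $b$ at fixed $\chi$. Going from $b=0.4$ to $b=0.8$ raises the frequency by a factor of up to 1.5. Six sets of rods, with $\chi\simeq9.3$, 4.2, 1.9, 0.86, 0.40 and 0.19, cover 100–500 MHz in the UW magnet.

**Materials.** Closely packed sapphire ($\epsilon_r=11.1$) with $b=0.6$ reaches about $0.35f_0$. This is 125 MHz in the EFR magnet and 200 MHz in the UW magnet. Lower frequencies need a material such as rutile, whose permittivity exceeds 100 at low temperature [15]. With $\epsilon_r=100$, the 100 MHz set for the UW magnet occupies 9% of the cavity. A loss tangent $\ell$ divides $M$ by at most $1+Q\ell$, so $\ell\ll1/Q$ is required.

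## VI. Sensitivity estimates

Singh et al. compare designs in the UW magnet by the scan time

$$
T=\int_{100\ \rm MHz}^{500\ \rm MHz}\frac{df}{C^2V^2G},\tag{6.1}
$$

where $G=\mu_0\omega Q\delta/2$ is the geometry factor. With $f$ in MHz, $V$ in m³ and $G$ in ohms, Eq. (2.2) gives $C^2V^2G=3.422\,(f/f_0)^5M$. Hence

$$
T=4.53\times10^4\;\overline{M^{-1}},\tag{6.2}
$$

where the average has weight $f^{-5}$.

We also rescale the reach estimates of Ref. [4] for a standard halo (its assumption A). These use $\alpha=0.5$ and a signal to noise ratio proportional to $f^{8/3}$. We assign them the quality factor of the empty cylinder, so that $M_{\rm ref}=0.25/(1+R/L)$. The signal to noise ratio is proportional to $\sqrt M$. The lowest frequency with sensitivity to the benchmark DFSZ coupling therefore scales as

$$
f_\star\propto M^{-3/16}.\tag{6.3}
$$

### A. The UW magnet

Interpolation in Table I gives $M\ge0.89$ throughout $0.4\le b\le0.8$ up to $0.6f_0$. It gives $M\ge0.85$ in the rest of the band, which carries less than 1% of the weight. Table II shows the resulting scan time, together with the limits from Eqs. (3.8) and (4.6).

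**Table II.** Scan time from 100 to 500 MHz.

| Cavity | $T$ |
|---|---|
| Single post [6] | $6.49\times10^5$ |
| Telescopic post [6] | $5.5\times10^5$ |
| Double attack [6] | $2.03\times10^5$ |
| Any axially symmetric metal cavity | $\ge8.1\times10^4$ |
| Tunable dielectric core | $\lesssim5.1\times10^4$ |
| Any cavity of constant cross-section, lowest TM mode | $\ge4.5\times10^4$ |

The core is about four times faster than the double attack design and about thirteen times faster than the single post.

Reference [6] quotes $T$ without units, and we have read its values in the units of Eq. (6.2). On that reading the double attack design has a mean $M$ of 0.22, consistent with the value 0.31 from Eq. (3.9). The comparison with Eq. (3.8) does not depend on this reading. It shows that the core is at least about 1.6 times faster than any axially symmetric metal cavity can be.

In Ref. [4], DFSZ sensitivity is lost below 574 MHz. With $M\simeq0.91$ and $M_{\rm ref}=0.208$, Eq. (6.3) gives

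$$
f_\star|_{\rm UW}\simeq435\ {\rm MHz}.\tag{6.4}
$$

### B. The EFR magnet

Reference [4] finds $f_\star=214$ MHz. A core with $b=0.6$ has $M\simeq0.85$ at the relevant frequency, compared with $M_{\rm ref}=0.189$. Hence

$$
f_\star|_{\rm EFR}\simeq162\ {\rm MHz}.\tag{6.5}
$$

Sapphire rods occupying about 16% of the cavity suffice for this. Under the same assumptions, Eq. (4.6) shows that the lowest TM mode of a cavity of constant cross-section cannot go below about 161 MHz.

## VII. Summary

We found the exact optimum of $C^2Q$, in the low frequency limit, for the lowest TM mode of cavities of constant cross-section. The optimal value is an upper limit at all frequencies, for any outline, metal rods and dielectric filling. It is approached by a circular cavity with a dielectric core of about 0.6 times its radius.

Axially symmetric metal cavities obey the separate limit (3.8), which at 100 MHz in the UW magnet is half as large. Dielectric loading is therefore the better of the two approaches at low frequency, provided a material of high enough permittivity and low loss is available.

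A dilating core stays near the optimum while it is tuned. It shortens the best published 100–500 MHz scan time about fourfold, and lowers the estimated DFSZ reach of the EFR magnet from 214 to about 162 MHz.

The performance figures refer to an ideal cavity with a fine lattice of lossless rods. We have not simulated or built it, and we have not included supports, ports or mode crossings. The two limits do not cover higher order modes of dielectric loaded cavities or general three-dimensional combinations of metal and dielectric.
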